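\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb R}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Nash--Moser theorem\\ for singular perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Texier and Zumbrun for equations whose linearization is solvable with a loss both of derivatives and of powers of a small parameter. The proof propagates one pair of inequalities along an explicit sequence of smoothing parameters. It uses no interpolation and has no exponent to optimize. It never asks for more regularity than the original, and near the critical accuracy it can ask for much less. We also correct, in one case, the index of the norm in the final estimate.
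\end{abstract}

\tableofcontents

\section{Introduction}

An asymptotic expansion for a singularly perturbed equation $\Phi^\e(u)=0$ yields an approximate solution with a residual of size $\e^k$. Turning it into an exact solution is delicate if the linearized equation can be solved only at the cost of some derivatives and of a large factor $\e^{-\kappa}$. Texier and Zumbrun \cite[Theorem 2.19]{TZ} showed that the smoothed Newton scheme still converges, provided that $k$ exceeds a critical value $k_c$ and that enough regularity is available. Their proof is modeled on that of Saint Raymond \cite{SR}. It consists of three lemmas, which link two families of inductive bounds through interpolation, and of the solution of a system of constraints on four free exponents.

We prove the theorem here, for the same scheme and the same $k_c$, by one lemma and the summation of a geometric series. The regularity we need is at most that of \cite{TZ}, and it grows at most like $(k-k_c)^{-1}$ as $k\downarrow k_c$, where the requirement in \cite{TZ} can grow like $(k-k_c)^{-2}$. When the linear estimate loses $r'>0$ derivatives on the source term, the bound on the solution printed in \cite{TZ} has to be shifted by $r'$ derivatives. We give a counterexample to the unshifted bound and prove the shifted one, whose index is optimal.

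The general pattern of the argument is classical. Smoothing parameters with $\theta_{j+1}=\theta_j^{3/2}$, and the balance between a decaying low norm and a growing high norm, go back to Moser \cite{Mo}; see \cite[Chapter 3]{B} for an exposition. The idea of taking for $\theta_0$ a negative power of $\e$ is from \cite{TZ}. Our contribution is an inductive condition that fits the singular problem into this pattern with no further adjustment.

There are other approaches to the problem. Assuming smoothing projectors on both scales of spaces, Ekeland and S\'er\'e \cite{ES} obtain existence under a weaker condition on $k$ and without second derivatives. Their regularity requirement already has first-order growth at their threshold. They replace the Newton scheme by a sequence of Galerkin problems, solved through a variational principle and governed by five coupled parameters. Baldi and Haus \cite{BH} improve the application to Schr\"odinger systems by combining a H\"ormander-type scheme with rescaled norms. He and Salm \cite[Appendix A]{HS} track a small scale through Saint Raymond's argument. None of these results is used below.

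\medbreak
{\bf Plan of the paper and idea of the proof.}
Section \ref{sec:thm} contains the assumptions, the theorem, and its comparison with the statement in \cite{TZ}. The proof is in Section \ref{sec:pf}. It rests on two choices.

First, we write $\e^k=\e^{k_c}\e^{k-k_c}$ and let the iteration improve only the second factor, so that the residual after $j$ steps is at most a constant times
$$\e^{k_c}\,\big(\e^{k-k_c}\big)^{(3/2)^j}.$$
The fixed factor $\e^{k_c}$ pays for the negative powers of $\e$ in the quadratic error, and keeps the iterates in the region where the assumptions apply. In \cite{TZ} the whole of $\e^k$ is raised to a power at each step, and that power has to be tuned to $k$.

Second, we measure the Newton correction in just two norms: the highest one that the residual controls, and the highest one that the iterate controls. From each of them the smoothing operator restores the same number $\mu$ of derivatives. All errors then carry one and the same small factor, which absorbs the constants.

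\section{The existence theorem}\label{sec:thm}

\subsection{Setting}

Let $(E_\s,|\cdot|_\s)$ and $(F_\s,\|\cdot\|_\s)$, $\s\in\R$, be two decreasing families of Banach spaces, with norms nondecreasing in $\s$. The spaces and the norms may depend on $\e\in(0,1)$. We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the fixed indices and exponents, but not on $\e$, $\theta$, the step of the iteration, or the vectors involved. We assume given smoothing operators $S_\theta$, $\theta\ge1$, which map $E_\s$ into $E_{\s'}$ and satisfy, for $\s\le\s'$,
\begin{equation}\label{S}
|S_\theta h|_{\s'}\lesssim\theta^{\s'-\s}|h|_\s,\qquad
|S_\theta h-h|_\s\lesssim\theta^{\s-\s'}|h|_{\s'}.
\end{equation}
We fix real numbers $s_0<s_1$, nonnegative numbers $m,r,r',\g_0,\g_1,\g,\kappa$, and $c\in(0,1]$. We consider maps $\Phi=\Phi^\e$ such that
$$\Phi\in C^2(E_\s,F_{\s-m}),\qquad s_0+m\le\s\le s_1 .$$

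The three assumptions below are implied by Assumptions 2.4, 2.10 and 2.15 of \cite{TZ}. For the first two this is immediate, as we have only left out what we do not use. For the third, see Remark \ref{rem:p}.

\subsection{First assumption: bounds on the map}

\begin{ass}\label{A1}
If $s_0+m\le\s\le s_1-m$ and $u,h\in E_{\s+m}$, with $|u|_{s_0+m}\le c\e^{\g_0}$, then
\begin{align}
\|\Phi(u)\|_\s&\lesssim 1+|u|_{\s+m},\label{D0}\\
\|\Phi'(u)h\|_\s&\lesssim |h|_{\s+m}+\e^{-\g_1}|h|_{s_0+m}|u|_{\s+m},\label{D1}\\
\|\Phi''(u)(h,h)\|_\s&\lesssim \e^{-\g_1}|h|_{s_0+m}|h|_{\s+m}+\e^{-2\g_1}|h|_{s_0+m}^2|u|_{\s+m}.\label{D2}
\end{align}
\end{ass}

\subsection{Second assumption: bounds on a right inverse}

\begin{ass}\label{A2}
For every $u\in E_{s_1}$ with $|u|_{s_0+m+r}\le c\e^\g$ there is an operator $\Psi(u)$ with the following property. If $s_0+m\le\s\le s_1-\max(m,r)$ and $g\in F_{\s+r'}$, then $\Psi(u)g\in E_\s$, $\Phi'(u)\Psi(u)g=g$, and
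\begin{equation}\label{I}
|\Psi(u)g|_\s\lesssim\e^{-\kappa}\big(\|g\|_{\s+r'}+\|g\|_{s_0+m+r'}|u|_{\s+r}\big).
\end{equation}
\end{ass}

\subsection{Third assumption: accuracy and regularity}

The number of derivatives lost in a Newton step and the critical accuracy are
$$\mu:=\max(m+r',r),\qquad k_c:=\max(\kappa+\g_0,\ 2\kappa+\g_1,\ \kappa+\g).$$

\begin{ass}\label{A3}
There holds $\|\Phi(0)\|_s\lesssim\e^k$, for some $k>k_c$ and some $s$ with
\begin{equation}\label{p}
s_0+m+r'\le s<s_1-p_*,\qquad p_*:=m+2\mu+\frac{4\mu k}{k-k_c}.
\end{equation}
\end{ass}

\subsection{Result}

\begin{theo}[Existence]\label{th}
Under Assumptions {\rm\ref{A1}}, {\rm\ref{A2}} and {\rm\ref{A3}}, let
$$\eta:=\frac{3k-k_c}{s_1-s-m},\qquad \theta_j:=\e^{-\eta(3/2)^j}.$$
If $\e$ is small enough, the sequence
\begin{equation}\label{scheme}
u_0:=0,\qquad u_{j+1}:=u_j+S_{\theta_j}v_j,\qquad v_j:=-\Psi(u_j)\Phi(u_j),
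\end{equation}
is well defined and converges in $E_{s+m}$ to a solution $u^\e$ of $\Phi^\e(u^\e)=0$. This solution satisfies
\begin{equation}\label{bound}
|u^\e|_{s-r'}\lesssim\e^{k-\kappa},
\end{equation}
and more generally $|u^\e|_{s-r'+t}\lesssim\e^{k-\kappa-\eta t}$ for $0\le t\le\mu$.
\end{theo}

For $r'=0$, estimate \eqref{bound} is the bound $|u^\e|_s\lesssim\e^{k-\kappa}$ of \cite[Theorem 2.19]{TZ}. This is the case in both applications given there, and it can always be arranged by reindexing the scale $F_\s$ \cite[Remark 2.12]{TZ}. For $r'>0$ the bound with index $s$ is false; see Remark \ref{rem:r}. The local uniqueness statement \cite[Theorem 2.20]{TZ} is a separate result, which does not involve the iteration and is not discussed here.

\subsection{Remarks}

The proof does not depend on the next two remarks. They show that Theorem \ref{th} gives up nothing with respect to \cite{TZ}.

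\begin{rem}[The regularity threshold]\label{rem:p}
In place of \eqref{p}, Texier and Zumbrun assume $s_0+m+\max(r,r')\le s<s_1-\bar p$, where \cite[Remark 2.23]{TZ}
$$\bar p=m+\inf_{N>N_0}\frac{(N+1)(m+\max(r,r')+M)}{1-\kappa/k-M},\qquad N_0=\frac{\kappa+k\mu}{k-2\kappa-\g_1},$$
$$M=\max\Big(\frac{\g_0}k,\ \frac\g k,\ \frac12\Big(1+\frac{\g_1}k+\frac\mu N+\frac\kappa{kN}\Big)\Big).$$
We claim that $p_*\le\bar p$ for all values of the parameters. Fix $N>N_0$ and let $x:=1-\kappa/k-M$. The definitions of $M$ and $N_0$ give
$$0<x\le\frac{k-k_c}k,\qquad M\le1-x,\qquad \mu\le N(2M-1)\le NM^2.$$
Hence, by the inequality of arithmetic and geometric means,
$$(N+1)(\mu+M)\ge4\sqrt{N\mu M}\ge\frac{4\mu}{\sqrt M}\ge\frac{4\mu}{\sqrt{1-x}}\ge4\mu+2\mu x.$$
Dividing by $x$ and using $m+\max(r,r')\ge\mu$ proves the claim.

The gain can be large. For the exponents $m=r=\kappa=\g=1$, $r'=0$, $\g_0=\g_1=1/2$, $k=3$, which occur in \cite[Section 5]{TZ}, we have $p_*=27$, while $\bar p>1000$.
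\end{rem}

\begin{rem}[The index in \eqref{bound} is optimal]\label{rem:r}
Fix any admissible exponents and indices, with $s_1$ as large as desired. Let $\lambda:=\e^{-k/(s_1-s)}$, and take $E_\s=F_\s=\R$ with the norms $|u|_\s=\|u\|_\s=\lambda^\s|u|$. Let $S_\theta$ be the identity if $\theta\ge\lambda$, and zero otherwise. Then \eqref{S} holds, as does the interpolation inequality assumed in \cite{TZ}. Consider the affine map
$$\Phi(u):=\e^\kappa\lambda^{-r'}u-\e^k\lambda^{-s},\qquad \Psi(u)g:=\e^{-\kappa}\lambda^{r'}g.$$
Here $\|\Phi(0)\|_s=\e^k$ and $\|\Phi(0)\|_{s_1}=1$. Moreover $\|\Phi'(u)h\|_\s\le|h|_\s$, $\Phi''=0$, and $|\Psi(u)g|_\s=\e^{-\kappa}\|g\|_{\s+r'}$. Thus all our assumptions hold, and so do those of \cite{TZ} when $s$ is in the range required there. The only zero of $\Phi$ is $u^\e=\e^{k-\kappa}\lambda^{r'-s}$, and
$$|u^\e|_{s-r'+t}=\e^{k-\kappa}\lambda^t .$$
Since $\lambda\to\infty$ as $\e\to0$, this is not $O(\e^{k-\kappa})$ for any $t>0$. In particular $|u^\e|_s\lesssim\e^{k-\kappa}$ fails whenever $r'>0$.

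The discrepancy arises in the last line of the existence proof in \cite{TZ}, where the estimates being summed are in the norm of index $s-\max(r,r')$. To obtain the bound with index $s$ for $r'>0$, it suffices to impose Assumption \ref{A3} with $s+r'$ in place of $s$.
\end{rem}

\section{Proof of Theorem \ref{th}}\label{sec:pf}

After multiplying the norms $\|\cdot\|_\s$ by a fixed constant, we may assume that $\|\Phi(0)\|_s\le\e^k$. Define $\ell$ and $n$ by
$$\theta_0^{-2\ell}=\e^{k-k_c},\qquad\theta_0^{-n}=\e^k,$$
that is, $\ell=(k-k_c)/(2\eta)$ and $n=k/\eta$. Then
\begin{equation}\label{par}
s_1-s-m=2\ell+2n,\qquad \ell>\mu,\qquad
\theta^{2\ell-n}\le\e^{k_c}\le\e^{2\kappa}\quad\text{for }\theta\ge\theta_0 .
\end{equation}
Indeed, the first relation is the definition of $\eta$, and the second is a rewriting of $s<s_1-p_*$. The third holds because $\theta_0^{2\ell-n}=\e^{k_c}$, $2\ell\le n$ and $k_c\ge2\kappa$.

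Let $s_-:=s-r'$ and $s_+:=s_-+\mu$. By \eqref{p} and the definition of $\mu$,
$$s_0+m\le s_-\le s+m\le s_+\le s_1-\mu,\qquad s_-+r\le s_+ .$$
We work in the convex set
$$B:=\{u\in E_{s_1}:\ |u|_{s_+}\le c\,\e^{k_c-\kappa}\}.$$
Since $k_c-\kappa\ge\max(\g_0,\g_1,\g)$, Assumptions \ref{A1} and \ref{A2} apply at every $u\in B$, and $|u|_{s_+}\le\e^{\g_1}\le1$ there. So \eqref{D1} and \eqref{D2} give
\begin{equation}\label{red}
\|\Phi'(u)h\|_s\lesssim|h|_{s+m},\qquad
\|\Phi''(u)(h,h)\|_s\lesssim\e^{-\g_1}|h|_{s_-}|h|_{s_+},\qquad u\in B.
\end{equation}
The condition that we propagate is
$$\mathcal C(\theta):\qquad \|\Phi(u)\|_s\le\e^{k_c}\theta^{-2\ell},\qquad 1+|u|_{s_1}\le\e^\kappa\theta^n .$$

\begin{lem}\label{step}
Let $\e$ be small enough, let $\theta\ge\theta_0$, and let $u\in B$ satisfy $\mathcal C(\theta)$. Put $v:=-\Psi(u)\Phi(u)$ and $w:=S_\theta v$. Then $w\in E_{s_1}$ and
\begin{equation}\label{w}
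|w|_{s_-+t}\lesssim\e^{k_c-\kappa}\theta^{t-2\ell},\qquad0\le t\le\mu.
\end{equation}
If $u+w\in B$, then $u+w$ satisfies $\mathcal C(\theta^{3/2})$.
\end{lem}

\begin{proof}
We apply \eqref{I} with $\s=s_-$ and with $\s=s_1-\mu$. We use the bounds $\|\Phi(u)\|_{s_0+m+r'}\le\|\Phi(u)\|_s\le1$ and $|u|_{s_-+r}\le1$, and \eqref{D0} with $\s=s_1-m$. This gives
\begin{align*}
|v|_{s_-}&\lesssim\e^{-\kappa}\|\Phi(u)\|_s\le\e^{k_c-\kappa}\theta^{-2\ell},\\
|v|_{s_1-\mu}&\lesssim\e^{-\kappa}\big(\|\Phi(u)\|_{s_1-m}+|u|_{s_1}\big)\lesssim\e^{-\kappa}(1+|u|_{s_1})\le\theta^n .
\end{align*}
By \eqref{S}, the first line yields \eqref{w}, and the second yields $|w|_{s_1}\lesssim\theta^{n+\mu}$. As $\theta^{\ell-n/2}\le\e^\kappa$ by \eqref{par}, we get
\begin{equation}\label{high}
1+|u+w|_{s_1}\lesssim\theta^{n+\mu}\le\theta^{\mu-\ell}\cdot\e^\kappa\theta^{3n/2}.
\end{equation}

Suppose now that $u+w\in B$. Since $\Phi(u)=-\Phi'(u)v$, Taylor's formula in $F_s$ reads
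$$\Phi(u+w)=\Phi'(u)(w-v)+\int_0^1(1-\tau)\,\Phi''(u+\tau w)(w,w)\,d\tau .$$
We bound the two terms by \eqref{red}. For the first, \eqref{S} and \eqref{par} give
$$|w-v|_{s+m}\lesssim\theta^{s+m-s_1+\mu}\,\theta^n=\theta^{2\ell-n}\,\theta^{\mu-4\ell}\le\e^{k_c}\theta^{\mu-4\ell}.$$
For the second, \eqref{w} and $k_c\ge2\kappa+\g_1$ give
$$\e^{-\g_1}|w|_{s_-}|w|_{s_+}\lesssim\e^{2k_c-2\kappa-\g_1}\theta^{\mu-4\ell}\le\e^{k_c}\theta^{\mu-4\ell}.$$
Therefore
\begin{equation}\label{low}
\|\Phi(u+w)\|_s\lesssim\theta^{\mu-\ell}\cdot\e^{k_c}\theta^{-3\ell}.
\end{equation}
The factor $\theta^{\mu-\ell}$ in \eqref{high} and \eqref{low} is at most $\theta_0^{\mu-\ell}$, which tends to $0$ with $\e$. For small $\e$ it absorbs both implicit constants, and what remains is $\mathcal C(\theta^{3/2})$.
\end{proof}

\begin{proof}[End of the proof of Theorem {\rm\ref{th}}]
We show by induction that $u_j$ belongs to $B$ and satisfies $\mathcal C(\theta_j)$. This holds for $u_0=0$, because $\e^{k_c}\theta_0^{-2\ell}=\e^k$ and $\e^\kappa\theta_0^n=\e^{\kappa-k}\ge1$.

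Suppose that it holds up to rank $j$. By Lemma \ref{step}, $u_{j+1}$ is a well-defined element of $E_{s_1}$. Take $\e$ so small that $\theta_0^{\ell/2}\ge2$. Since $\theta_i\ge\theta_0^{1+i/2}$, we then have $\theta_i^{t-2\ell}\le2^{-i}\theta_0^{t-2\ell}$ for $0\le t\le\mu$, and \eqref{w} gives
\begin{equation}\label{sum}
\sum_{i=0}^j|u_{i+1}-u_i|_{s_-+t}\lesssim\e^{k_c-\kappa}\theta_0^{t-2\ell}=\e^{k-\kappa-\eta t},
\end{equation}
with a constant independent of $j$. For $t=\mu$ the right-hand side is $o(\e^{k_c-\kappa})$. Hence $u_{j+1}\in B$ if $\e$ is small enough, independently of $j$. By Lemma \ref{step}, $u_{j+1}$ satisfies $\mathcal C(\theta_{j+1})$, which closes the induction.

Thus \eqref{sum} holds for all $j$. The sequence $u_j$ therefore converges in $E_{s_+}\subset E_{s+m}$, and its limit $u^\e$ obeys the stated bounds. Finally, $\Phi:E_{s+m}\to F_s$ is continuous and $\|\Phi(u_j)\|_s\le\theta_j^{-2\ell}\to0$, so that $\Phi(u^\e)=0$.
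\end{proof}

\end{document}
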